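\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}

\title{\bf Optimal Decentralized LQ Control over Lossy Tree Networks\\
without Acknowledgments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

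{\bf Abstract:} We solve a decentralized LQ problem in which agents exchange
packets over links that can fail in both directions, and a sender is not told
whether its packet arrived. Such links create no common knowledge, on which
the existing exact solutions rely. For every tree network, we determine the
optimal controls together with the optimal contents of the packets. The cost
may couple all the agents, and the plant may have additive and multiplicative
noises. The gains come from one backward sweep through a set of coupled
Riccati-like equations, with a nonlinear equation for each agent and a linear
equation for each link. Each agent stores one predicted trajectory and one
further vector per neighbor, and keeps no record of past losses. For stable
time-invariant plants with additive noises, the limit of this protocol
minimizes the average cost. We also show that the memory must grow linearly
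with the horizon, and that computing the optimal cost is \#P-hard when cycles
are allowed.

\section{Introduction}

Decentralized linear-quadratic (LQ, for short) control goes back to the team
theory of Radner \cite{Radner}. Witsenhausen \cite{Wit} showed that linear
controls need not be optimal, and Ho and Chu \cite{HoChu} recovered linearity
for partially nested information. When all the communication delays are fixed,
the state-feedback problem on a general graph was solved by Lamperski and
Lessard \cite{LL}.

Much less is known when packets can be lost. Chang and Lall \cite{ChangLall}
and Matni, Lamperski and Doyle \cite{MLD} treated two controllers with
acknowledged communication. Ouyang, Asghari and Nayyar \cite{OAN} solved the
problem of a local and a remote controller with a lossy uplink and perfect
acknowledgments. Their solution was extended to a star with lossy uplinks and
reliable downlinks \cite{AON} and to the infinite horizon \cite{OAN2}, and
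Afshari and Mahajan \cite{AM} gave an elementary proof. In these models the
fate of a packet becomes known at both ends of the link. The controllers
therefore share a growing stock of information, on which dynamic programming
can be based \cite{NMT}. The recent work \cite{YouZhang} on the joint design of
communication and control also uses this common-information framework.

If both directions of a link are lossy and nothing is acknowledged, this stock
disappears. A reply may be lost, the reply to that reply may be lost, and so
on; this is the coordinated attack phenomenon \cite{HM}. The best action of an
agent depends on what its neighbor has heard, on what that neighbor believes
the agent has heard, and on all the higher orders of belief. A direct
formulation has an unknown for every loss history, and hence has exponential
size. To the best of our knowledge, no tractable exact solution was known, even
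for two agents with decoupled dynamics.

We solve this problem on all trees, by an idea from delayed stochastic control.
For one controller whose information is $d$ steps old, Ni, Yiu, Zhang and Zhang
\cite{Ni}, building on \cite{ZLXF}, decouple the stationary condition by
writing the backward state as $\sum_iP_k^{(i)}\E_{k-i}X_k$. Each level of
information has its own coefficient, and the coefficients satisfy a Riccati-like
equation coupled to a chain of linear equations. In our problem the delays are
random and the information sets are not nested. Nevertheless, seen from any one
agent, the missing information splits into parts that are waiting to cross the
individual links. We give each part its own coefficient. The resulting
expansions, one for each agent, turn out to describe the same martingale.

Section \ref{sec:abs} rewrites the control problem as a quadratic problem
indexed by a list of events. Section \ref{sec:tree} introduces the Riccati-like
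equations and the protocol, and proves the main result, Theorem
\ref{thm:main}. Section \ref{sec:inf} passes to the average cost. Several
features of these results deserve comment.

\begin{itemize}
\item Optimality holds among all protocols, with arbitrary nonlinear controls
and packets of arbitrary size. Each direction of each link may be used on any
fixed schedule and with any success probabilities.

\item A transmission from $j$ to $i$ with success probability $p$ enters the
backward recursion only through
\[
P^{ij}\leftarrow pP^i+(1-p)P^{ij},\qquad
(P^j)^{-1}-(P^{ij})^{-1}\ \mbox{is unchanged}.
\]
These two rules account for all the orders of belief. The number of arithmetic
operations is polynomial in the horizon and the size of the network.

\item The stored vectors have length proportional to the horizon. Example
\ref{ex:memory} shows that linear controllers cannot avoid this.

\item On general graphs, computing the optimal cost is \#P-hard (Proposition
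\ref{prop:hard}).
\end{itemize}

The closest earlier result is \cite{AON}. Its architecture is the star with
reliable downlinks, which is a special case of ours. There the uplink packet is
the local state, whereas here its content is optimized too. We allow lossy
downlinks, no acknowledgments and trees of any depth. As in \cite{AON}, the
dynamics of one agent may depend on another agent only along reliable links;
see Assumption (A). Splitting variables into an estimate and orthogonal errors,
one per link, is used for the star in \cite{AM}. Sending predicted trajectories
is familiar from packetized predictive control \cite{QN}. The form of our
messages resembles Gaussian belief propagation \cite{WF}, but their coefficients
run backward in time and depend on the loss probabilities.

Section \ref{sec:form} states the problem, and Sections
\ref{sec:abs}--\ref{sec:inf} solve it. Section \ref{sec:cycles} deals with
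cycles, Section \ref{sec:ex} contains two examples, and Section \ref{sec:con}
concludes. The two longer proofs are in the Appendix.

\section{Problem formulation}\label{sec:form}

The agents $1,\dots,M$ are the vertices of an undirected graph. Agent $i$ has a
state $X^i_k$ and an input $u^i_k$, which obey
\begin{equation}\label{sys}
\left\{
\begin{aligned}
X^i_{k+1}&=\sum_{j=1}^M\big(A^{ij}_kX^j_k+B^{ij}_ku^j_k\big)
 +\big(C^i_kX^i_k+D^i_ku^i_k\big)\xi^i_{k+1}+w^i_{k+1},\\
X^i_0&=w^i_0,\qquad k\in\{0,\dots,N-1\}.
\end{aligned}\right.
\end{equation}
The random vectors $w^i_k$ and scalars $\xi^i_k$ are mutually independent with
mean zero, $\E[w^i_k(w^i_k)^\top]=W^i_k$ and $\E(\xi^i_k)^2=1$. They need not be
Gaussian. An agent whose state and input have dimension zero is a relay. Stack
the states into $X_k\in\mathbb R^n$ and the inputs into $u_k\in\mathbb R^m$,
and put $Y_k=\col(X_k,u_k)$ for $k<N$ and $Y_N=X_N$. The cost functional is
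\begin{equation}\label{cost}
J=\sum_{k=0}^{N}\E\big[Y_k^\top Q_kY_k\big],\qquad Q_k\ge I^u_k,
\end{equation}
where $I^u_k=\diag(0,I_m)$ for $k<N$ and $I^u_N=0$. No sparsity is required of
$Q_k$. After scaling, (\ref{cost}) covers any nonnegative definite state weights
and positive definite control weights.

A \emph{transmission} $(j\to i,p)$ takes place along an edge $\{i,j\}$. Agent $j$
chooses a packet, and a Bernoulli variable $\gamma$ with mean $p\in[0,1]$ is
drawn independently of everything else. Agent $i$ receives the packet if
$\gamma=1$, and an erasure symbol otherwise. Agent $j$ learns nothing. The
transmission is \emph{sure} if $p=1$. Each period $k<N$ has four phases:
\begin{enumerate}
\item every agent $i$ observes $X^i_k$;
\item a prescribed finite list of transmissions is carried out;
\item every agent $i$ applies $u^i_k$;
\item a second prescribed finite list, possibly empty, is carried out.
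\end{enumerate}
Period $N$ has only the first phase. A \emph{protocol} specifies each input and
each packet as a measurable function of what its owner has observed and
received so far. We assume throughout:

\medskip
\noindent{\bf (A)} \emph{If $i\ne j$ and $(A^{ij}_k,B^{ij}_k)\neq0$, then the
second list of period $k$ contains successive sure transmissions along a path
from $j$ to $i$.}
\medskip

For decoupled dynamics, (A) is void and every link may be lossy. Commands sent
over a lossy link are also covered, since applying a received command is an
action of the receiver. The purpose of (A) is to exclude signaling through the
plant, which is the difficulty found in \cite{Wit}.

\medskip
\noindent{\bf Problem (LQ).} \emph{Find a protocol that minimizes $J$.}

\section{An abstract consideration}\label{sec:abs}

List all the observations, transmissions and actions in chronological order as
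\emph{events} $\tau=1,\dots,K$. Within the first or third phase the order is
immaterial. The \emph{seed} of the observation of $X^i_k$ is $(w^i_k,\xi^i_k)$,
with $\xi^i_0$ omitted. The seed of a transmission is its variable
$\gamma_\tau$, and an action has no seed. Let $\cG_\tau$ be generated by the
seeds up to event $\tau$. All $\sigma$-fields are completed.

We define $\sigma$-fields $\cF^i_\tau\subset\cG_\tau$ that do not depend on the
protocol. They are trivial for $\tau=0$. An observation by $i$ adds its seed to
$\cF^i$. A transmission from $j$ to $i$ gives
\begin{equation}\label{field}
\cF^i_\tau=\cF^i_{\tau-1}\vee\sigma(\gamma_\tau)\vee
\sigma\big(F\cap\{\gamma_\tau=1\}:F\in\cF^j_{\tau-1}\big).
\end{equation}
There are no other changes. Write $\E^i_\tau=\E[\,\cdot\,|\cF^i_\tau]$, and let
$i(\tau)$ be the agent who observes or acts at event $\tau$. Introduce the total
disturbances
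\begin{equation}\label{omega}
\omega^i_0=X^i_0,\qquad
\omega^i_{k+1}=X^i_{k+1}-\sum_j\big(A^{ij}_kX^j_k+B^{ij}_ku^j_k\big).
\end{equation}
If $\tau$ is the observation of $X^i_k$, we also write $\omega_\tau=\omega^i_k$.

\begin{lemma}\label{lem:static}
Under any protocol, everything that agent $i$ has observed, received or applied
up to event $\tau$ is $\cF^i_\tau$-measurable. If $J<\infty$, then at every
observation event
\begin{equation}\label{mds}
\omega_\tau\in L^2(\cF^{i(\tau)}_\tau),\qquad
\E[\omega_\tau|\cG_{\tau-1}]=0 .
\end{equation}
\end{lemma}

\begin{proof}
We use induction over the events. Actions preserve the first assertion, and so
do transmissions, by (\ref{field}). Consider the observation of $X^i_{k+1}$. By
(A), every $X^j_k$ and $u^j_k$ that enters the $i$-th equation of (\ref{sys})
is measurable for the current field of agent $i$. So is the seed, and hence so
are $X^i_{k+1}$ and $\omega^i_{k+1}$. If $J<\infty$, the inputs are square
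integrable, and by (\ref{sys}) so are the states. The seed is centered and
independent of $\cG_{\tau-1}$, which gives (\ref{mds}).
\end{proof}

Conversely, agent $i$ can evaluate (\ref{omega}) if the sure transmissions in (A)
forward the pairs $(X^j_k,u^j_k)$. We always append these pairs to those packets.

Now let $\cH$ be a real separable Hilbert space. Suppose that a linear map
$\cB_\tau$ into $\cH$ is given for each action event. Suppose also that a linear
map $\cC_\tau$ into $\cH$ and a fixed random vector $\omega_\tau$ satisfying
(\ref{mds}) are given for each observation event. These maps have
finite-dimensional domains, and $\top$ denotes the adjoint.

\medskip
\noindent{\bf Problem (Q).} \emph{Over all $a_\tau\in L^2(\cF^{i(\tau)}_\tau)$,
one for each action event, minimize}
\begin{equation}\label{Q}
\cJ(a)=\E\Big[\sum_\tau|a_\tau|^2+|\lambda|^2\Big],\qquad
\lambda=\sum_\tau\cB_\tau a_\tau+\sum_\tau\cC_\tau\omega_\tau .
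\end{equation}

\begin{proposition}\label{prop:stat}
If an admissible $a$ satisfies the stationary condition
\begin{equation}\label{stat}
a_\tau=-\cB_\tau^\top\,\E^{i(\tau)}_\tau\lambda
\qquad\mbox{at every action event},
\end{equation}
then it is the unique minimizer of Problem (Q).
\end{proposition}

\begin{proof}
For any admissible $b$,
\[
\cJ(a+b)-\cJ(a)=\sum_\tau\E|b_\tau|^2+\E\Big|\sum_\tau\cB_\tau b_\tau\Big|^2
+2\sum_\tau\E\big[b_\tau^\top(a_\tau+\cB_\tau^\top\lambda)\big].
\]
The last sum vanishes by (\ref{stat}).
\end{proof}

To connect the two problems, take any weights $\widetilde Q_k\ge I^u_k$ and set
\begin{equation}\label{lambda}
\lambda=\col\big((\widetilde Q_k-I^u_k)^{1/2}Y_k\big)_{k=0}^N\in\mathbb R^d,
\qquad d=(N+1)n+Nm .
\end{equation}
By (\ref{omega}), $\lambda$ is a deterministic linear function of the inputs and
the total disturbances. This defines $\cB_\tau$ and $\cC_\tau$. With the inputs as
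the $a_\tau$, we get $\cJ=\sum_k\E[Y_k^\top\widetilde Q_kY_k]$. The maps of period
$k$ vanish in the blocks of $\lambda$ with index less than $k$, and they involve
only the weights $\widetilde Q_k,\dots,\widetilde Q_N$.

\section{Problem (LQ) on a tree}\label{sec:tree}

In this section and the next, the graph is a tree.

\subsection{The Riccati-like equations}

We attach a self-adjoint operator $P^i_\tau$ on $\cH$ to each agent, and an
operator $P^{ij}_\tau=P^{ji}_\tau$ to each edge. All of them equal $I$ at
$\tau=K$. In passing from $\tau$ to $\tau-1$, only the following operators
change. If event $\tau$ is an action of agent $i$, then
\begin{equation}\label{Ric1}
(P^i_{\tau-1})^{-1}=(P^i_\tau)^{-1}+\cB_\tau\cB_\tau^\top .
\end{equation}
If event $\tau$ is a transmission $(j\to i,p)$, then
\begin{equation}\label{Ric2}
\left\{
\begin{aligned}
P^{ij}_{\tau-1}&=pP^i_\tau+(1-p)P^{ij}_\tau,\\
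(P^j_{\tau-1})^{-1}&=(P^j_\tau)^{-1}+\Theta_\tau,\qquad
\Theta_\tau=(P^{ij}_{\tau-1})^{-1}-(P^{ij}_\tau)^{-1}.
\end{aligned}\right.
\end{equation}

\begin{lemma}\label{lem:order}
Equations (\ref{Ric1})--(\ref{Ric2}) have a unique solution. All its operators
are positive with bounded inverses, and $P^i_\tau\le P^{ij}_\tau\le I$ for every
edge $\{i,j\}$.
\end{lemma}

\begin{proof}
We argue backward in $\tau$. Equation (\ref{Ric1}) only decreases $P^i$. In
(\ref{Ric2}) we have $P^i_{\tau-1}=P^i_\tau\le P^{ij}_{\tau-1}\le P^{ij}_\tau$.
Thus $\Theta_\tau\ge0$, and $P^j$ decreases. Finally,
\[
(P^j_{\tau-1})^{-1}-(P^{ij}_{\tau-1})^{-1}
=(P^j_\tau)^{-1}-(P^{ij}_\tau)^{-1}\ge0. \qedhere
\]
\end{proof}

\subsection{The protocol}

Agent $i$ stores a vector $z^i\in\cH$, and a vector $r^{ij}\in\cH$ for each
neighbor $j$. All are zero at $\tau=0$. A subscript $\tau$ indicates the value
after event $\tau$, and variables not mentioned below are unchanged.

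\begin{itemize}
\item[(P1)] At an observation, agent $i$ sets
$z^i_\tau=z^i_{\tau-1}+P^i_\tau\cC_\tau\omega_\tau$.

\item[(P2)] At an action, agent $i$ applies $a_\tau=-\cB_\tau^\top z^i_{\tau-1}$.

\item[(P3)] At a transmission from $j$ to $i$, agent $j$ sends the vector $s$ and
updates $r^{ji}$:
\[
s=(P^{ij}_{\tau-1})^{-1}z^j_{\tau-1}-r^{ji}_{\tau-1},\qquad
r^{ji}_\tau=r^{ji}_{\tau-1}-\Theta_\tau z^j_{\tau-1}.
\]
If the packet arrives, agent $i$ sets
\[
z^i_\tau=z^i_{\tau-1}+P^i_\tau\big(s-r^{ij}_{\tau-1}\big),\qquad r^{ij}_\tau=s .
\]
If it is lost, agent $i$ does nothing.
\end{itemize}

The sender's update does not involve $\gamma_\tau$. By induction, the variables
of agent $i$ after event $\tau$ are square integrable and
$\cF^i_\tau$-measurable.

\subsection{The stationary condition}

For each directed edge $j\to i$, define the pending packet and its error by
\begin{equation}\label{se}
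s^{j\to i}_\tau=(P^{ij}_\tau)^{-1}z^j_\tau-r^{ji}_\tau,\qquad
e^{j\to i}_\tau=P^{ij}_\tau\big(s^{j\to i}_\tau-r^{ij}_\tau\big)
=z^j_\tau-P^{ij}_\tau\big(r^{ij}_\tau+r^{ji}_\tau\big).
\end{equation}
Deleting the edge $\{i,j\}$ cuts the tree into two sides. Let $\cS^{i|j}_\tau$ be
generated by the fields $\cF^l_\tau$ of all the agents $l$ on the side of $i$. For
an agent $i$, let $\mathcal E(i)$ be the set of all the edges of the tree, each
directed toward $i$. Put
\begin{equation}\label{lamtau}
\lambda_\tau=z^i_\tau+\sum_{(l\to l')\in\mathcal E(i)}e^{l\to l'}_\tau .
\end{equation}

\begin{lemma}\label{lem:key}
Under (P1)--(P3), the following three properties hold.

(i) The vector $\lambda_\tau$ does not depend on the choice of $i$.

(ii) The sequence $(\lambda_\tau)$ is a $(\cG_\tau)$-martingale, and $\lambda_K$
is the vector $\lambda$ of (\ref{Q}). At an observation event,
$\lambda_\tau-\lambda_{\tau-1}=P^{i(\tau)}_\tau\cC_\tau\omega_\tau$.

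(iii) $\E[e^{j\to i}_\tau|\cS^{i|j}_\tau]=0$ for every directed edge and every
$\tau$.
\end{lemma}

\noindent\emph{Proof.} This is proved in Appendix A. \hfill$\Box$

\begin{theorem}\label{thm:Q}
The protocol (P1)--(P3) produces the unique minimizer of Problem (Q). It
satisfies $z^i_\tau=\E^i_\tau\lambda$ for all $i$ and $\tau$, and
\begin{equation}\label{valQ}
\min\cJ=\sum_\tau
\E\big[\omega_\tau^\top\cC_\tau^\top P^{i(\tau)}_\tau\cC_\tau\omega_\tau\big],
\end{equation}
where the sum is over the observation events.
\end{theorem}

\begin{proof}
If $(l\to l')\in\mathcal E(i)$, then $i$ lies on the side of $l'$, so
$\cF^i_\tau\subset\cS^{l'|l}_\tau$. Lemma \ref{lem:key} therefore gives
$\E^i_\tau\lambda=\E^i_\tau\lambda_\tau=z^i_\tau$. An action does not change
$z^i$, so (P2) is the stationary condition (\ref{stat}), and Proposition
\ref{prop:stat} applies.

By (\ref{stat}), $\E|a_\tau|^2=-\E\langle\cB_\tau a_\tau,\lambda\rangle$. Using
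first the martingale property and then (\ref{mds}), we obtain
\[
\cJ(a)=\sum_\tau\E\langle\cC_\tau\omega_\tau,\lambda\rangle
=\sum_\tau\E\langle\cC_\tau\omega_\tau,\lambda_\tau\rangle
=\sum_\tau\E\langle\cC_\tau\omega_\tau,\lambda_\tau-\lambda_{\tau-1}\rangle .
\]
By Lemma \ref{lem:key}(ii), this is (\ref{valQ}).
\end{proof}

\begin{remark}
Lemma \ref{lem:key}(iii) implies $r^{ij}_\tau=\E^i_\tau s^{j\to i}_\tau$. Thus
(\ref{lamtau}) reads
\[
\E[\lambda|\cG_\tau]=\E^i_\tau\lambda+\sum_{(l\to l')\in\mathcal E(i)}
P^{ll'}_\tau\big(s^{l\to l'}_\tau-\E^{l'}_\tau s^{l\to l'}_\tau\big).
\]
This is the counterpart of the expansion of the backward state in \cite{Ni}.
For a sure transmission, the first equation of (\ref{Ric2}) simply passes a
coefficient back by one link. The linear equations of \cite{Ni} likewise pass a
coefficient back by one level of delay.
\end{remark}

\subsection{The solution of Problem (LQ)}

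The multiplicative noises are absorbed into the weights. Build
$\cB_\tau,\cC_\tau$ from (\ref{lambda}), and solve (\ref{Ric1})--(\ref{Ric2})
together with $\widetilde Q_N=Q_N$ and
\begin{equation}\label{Ric3}
\left\{
\begin{aligned}
\Pi^i_k&=\cC_\tau^\top P^i_\tau\cC_\tau,\qquad
 \mbox{where $\tau$ is the observation of $X^i_k$},\\
Y^\top\widetilde Q_kY&=Y^\top Q_kY+\sum_i
 (C^i_kX^i+D^i_ku^i)^\top\Pi^i_{k+1}(C^i_kX^i+D^i_ku^i),\qquad k<N,
\end{aligned}\right.
\end{equation}
for all $Y=\col(X,u)$. This definition is not circular. The matrix $\Pi^i_{k+1}$
uses only maps of periods $k+1,\dots,N$, and hence only
$\widetilde Q_{k+1},\dots,\widetilde Q_N$. Since $\Pi^i_{k+1}\ge0$, we have
$\widetilde Q_k\ge I^u_k$. All the gains are thus found in one backward sweep,
with $O(K)$ products, inversions and square roots of matrices of order at most
$d$.

\begin{theorem}\label{thm:main}
Let the graph be a tree and let (A) hold. Then the protocol (P1)--(P3), with the
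gains given by (\ref{Ric1}), (\ref{Ric2}) and (\ref{Ric3}) and the disturbances
given by (\ref{omega}), solves Problem (LQ). The optimal cost is
\begin{equation}\label{val}
\min J=\sum_{k=0}^N\sum_{i=1}^M\tr\big(\Pi^i_kW^i_k\big).
\end{equation}
Every optimal protocol applies the same inputs almost surely.
\end{theorem}

\begin{proof}
Take any protocol with $J<\infty$. Let $u$ and $\omega$ be the inputs and total
disturbances that it generates, and put
\[
\Delta=\sum_{k<N}\sum_i\E\big[(C^i_kX^i_k+D^i_ku^i_k)^\top\Pi^i_{k+1}
(C^i_kX^i_k+D^i_ku^i_k)\big]<\infty .
\]
Freeze this $\omega$ and consider Problem (Q) for it. By Lemma
\ref{lem:static}, $\omega$ satisfies (\ref{mds}) and $u$ is admissible. By
(\ref{Ric3}), $\cJ(u)=J+\Delta$. Theorem \ref{thm:Q} and the independence of the
seeds now give
\[
J+\Delta\ \ge\ \sum_{k,i}\E\big[(\omega^i_k)^\top\Pi^i_k\omega^i_k\big]
=\sum_{k,i}\tr\big(\Pi^i_kW^i_k\big)+\Delta .
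\]
Equality holds if and only if $u$ is the output of (P1)--(P3) driven by $\omega$.
Each input in (P2) depends only on earlier events. Hence this condition and
(\ref{sys}) determine $u$ uniquely, event by event. The closed loop of
(\ref{sys}) with (P1)--(P3) satisfies the condition, and its variables are square
integrable by induction.
\end{proof}

\begin{remark}
Synchronous rounds, in which all packets are composed before any is delivered,
are covered as well. Insert a fictitious relay on each edge. First let both
endpoints transmit surely to it. When this has been done on all the edges, let
each relay transmit to its endpoints with the given probabilities. The true
agents then have the same fields as in the synchronous model. The relay need
not exist physically. By (P3) and identity (\ref{inv}) in Appendix A, its
variables are fixed linear functions of the two packets that it has just
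received. An endpoint that obtains its neighbor's packet can therefore compute
the relay's packet itself.
\end{remark}

\section{Problem (LQ) on the infinite horizon}\label{sec:inf}

Suppose now that the matrices and the two lists are the same in every period
$k=0,1,\dots$, that $C^i=0$ and $D^i=0$, and that the matrix $A=(A^{ij})$ has
spectral radius less than one. The cost is
\[
\bar J=\limsup_{N\to\infty}\frac1N\sum_{k=0}^{N-1}\E\big[Y_k^\top QY_k\big].
\]
Define $\lambda$ as in (\ref{lambda}), with $\widetilde Q_k=Q$ and all $k\ge0$.
Then $\cB_\tau$ and $\cC_\tau$ take values in
$\cH=\ell^2(\{0,1,\dots\};\mathbb R^{n+m})$. Let $P^i_\tau(L)$ and
$P^{ij}_\tau(L)$ solve (\ref{Ric1})--(\ref{Ric2}) on this space when only the
events of periods $0,\dots,L-1$ are kept. For later $\tau$, set them equal to $I$.

\begin{theorem}\label{thm:inf}
As $L\to\infty$, the operators $P^i_\tau(L)$ and $P^{ij}_\tau(L)$ decrease to
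strong limits. These limits have bounded inverses and solve
(\ref{Ric1})--(\ref{Ric2}). With these gains, the protocol (P1)--(P3) is the same
in every period up to a shift of $\cH$, and it minimizes $\bar J$ over all
protocols. The minimum is $\sum_i\tr(\Pi^iW^i)$, where
$\Pi^i=\cC_\tau^\top P^i_\tau\cC_\tau$ and $\tau$ is the observation of $X^i_0$.
\end{theorem}

\noindent\emph{Proof.} This is proved in Appendix B. \hfill$\Box$

\begin{remark}
Unstable agents are allowed if the dynamics are decoupled, each pair
$(A^{ii},B^{ii})$ is stabilizable, and $Q>0$. Substitute
$u^i=F^iX^i+\tilde u^i$ with a stabilizing local gain $F^i$. The new weight is
again positive definite, so Theorem \ref{thm:inf} applies after scaling.
\end{remark}

\section{Networks with cycles}\label{sec:cycles}

On a general graph, the same information can reach an agent along several routes,
and Lemma \ref{lem:key} no longer applies. The next result indicates that no
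comparably efficient recursion should be expected.

\begin{proposition}\label{prop:hard}
On general graphs, computing the optimal cost of Problem (LQ) is \#P-hard. This
holds even for $N=1$, with decoupled scalar dynamics and no multiplicative noise.
\end{proposition}

\begin{proof}
Consider a directed acyclic graph whose arcs are open independently with given
rational probabilities. Let $R$ be the event that an open path leads from vertex
$1$ to vertex $2$. Computing $\mathbb P(R)$ is \#P-hard \cite{Provan}.

Let $X^1_0=\pm1$ with equal probabilities, $X^1_1=X^1_0$, $X^2_0=0$ and
$X^2_1=u^2_0$. Agent $1$ has no input, and the agents other than $1$ and $2$ are
relays. Take $J=\E[(u^2_0)^2+(X^1_1+X^2_1)^2]$. Let the first list contain one
transmission for each arc, sorted by a topological order of the tails.

On $R$, forwarding delivers $X^1_0$ to agent $2$. Off $R$, changing the sign of
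$X^1_0$ changes nothing that agent $2$ sees. The optimal input is therefore
$-\frac12X^1_0\mathbf 1_R$, and the optimal cost is $1-\frac12\mathbb P(R)$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[An unreliable reply]
Agent $1$ observes a centered scalar $w$ of variance one. The transmissions
$(1\to2,\frac12)$ and $(2\to1,\frac12)$ follow, in this order. Both agents then
act, and the cost is $\E[(w+a_1+a_2)^2+a_1^2+a_2^2]$. This is Problem (Q) with
$\cH=\mathbb R$. Equations (\ref{Ric1})--(\ref{Ric2}) give
\[
\begin{array}{l|ccc}
 & P^1&P^2&P^{12}\\ \hline
\mbox{before the actions}&1/2&1/2&1\\
\mbox{before the reply}&1/2&3/7&3/4\\
\mbox{before the first packet}&11/26&3/7&33/56
\end{array}
\]
So the optimal cost is $11/26$. It would be $3/7$ with no reply, and $5/12$ with a
sure reply.

Agent $1$ sends $\frac{28}{39}w$. If this arrives, agent $2$ replies with
$-\frac4{13}w$ and applies $a_2=-\frac4{13}w$. Otherwise it replies with $0$ and
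applies $0$. If the reply arrives, agent $1$ applies $-\frac9{26}w$ in the first
case and $-\frac12w$ in the second. If the reply is lost, it applies
$-\frac{11}{26}w$. Direct minimization over the four loss patterns gives the same
actions.
\end{example}

\begin{example}[The memory must grow]\label{ex:memory}
Agent $1$ has the state $(\eta,\rho^1)$ and agent $2$ has the state $\rho^2$, with
\[
\eta_{k+1}=\alpha\eta_k+w_{k+1},\qquad
\rho^1_{k+1}=\eta_k+u^1_k,\qquad \rho^2_{k+1}=u^2_k .
\]
Here $0<\alpha<1$, $\eta_0=w_0$, $\rho^1_0=\rho^2_0=0$, and the $w_k$ are standard
Gaussian. The cost is
\[
\sum_{k<N}\E\big[(\rho^1_{k+1}+\rho^2_{k+1})^2+(u^1_k)^2+(u^2_k)^2\big].
\]
In each period, one transmission $(1\to2,1-q)$ with $0<q<1$ precedes the actions.
Let $\chi_{sk}$ indicate that some packet of the periods $s,\dots,k$ arrived, so
that $\E\chi_{sk}=1-q^{k-s+1}$. The stationary condition says that $-u^i_k$ is
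agent $i$'s conditional mean of $\eta_k+u^1_k+u^2_k$. Substitution shows that it is
satisfied by
\[
u^1_k=-\sum_{s\le k}h_{k-s}w_s,\qquad
u^2_k=-\frac12\sum_{s\le k}(\alpha^{k-s}-h_{k-s})\chi_{sk}w_s,\qquad
h_t=\alpha^t\,\frac{1+q^{t+1}}{3+q^{t+1}} .
\]
Up to sign and order, the dependence of $u^1_k,\dots,u^1_{N-1}$ on
$w_0,\dots,w_{k-1}$ is given by the matrix
\[
h_{a+b}=\alpha^{a}\alpha^b\Big(1-\frac{2q^{-b}}{3q^{-b}+q^{a+1}}\Big),
\qquad 0\le a<N-k,\quad 1\le b\le k .
\]
After row and column scalings, this is a Cauchy matrix with distinct nodes plus a
matrix of rank one. Its rank is therefore at least $\min(k,N-k)-1$. Any linear
controller of agent $1$ that is driven by the disturbances must carry at least
this many numbers into period $k$. Driving it by the two-dimensional local state
saves at most two numbers. Thus the growth in $N$ of the memory used by
(P1)--(P3) has the right order.
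\end{example}

\section{Conclusion}\label{sec:con}

We have solved the decentralized LQ problem with lossy, unacknowledged links on
every tree. One coefficient for each agent and one for each link suffice to
decouple the stationary condition, although the agents have no common knowledge.
The solution requires independent losses and Assumption (A). The average-cost
result also requires additive noises and a plant that is stable or locally
stabilizable. We have not treated bursty losses or signaling through the plant.
Approximating the optimal cost on graphs with cycles also remains to be studied.

\section*{Appendix}

\subsection*{A. Proof of Lemma \ref{lem:key}}

\emph{Step 1: proof of (i).} By (\ref{se}),
\begin{equation}\label{diff}
e^{j\to i}_\tau-e^{i\to j}_\tau=z^j_\tau-z^i_\tau .
\end{equation}
For neighbors $i$ and $j$, the sets $\mathcal E(i)$ and $\mathcal E(j)$ differ only
in the direction of the edge $\{i,j\}$. Hence (\ref{lamtau}) has the same value for
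$i$ and $j$. Since the tree is connected, (i) follows.

\medskip
\emph{Step 2: the effect of one event.} An action changes none of the $z^l$,
$r^{ll'}$ and $P^{ll'}$. It therefore changes neither the errors nor
$\lambda_\tau$.

An observation by $i$ adds $P^i_\tau\cC_\tau\omega_\tau$ to $z^i$. By the last
expression in (\ref{se}), it adds the same vector to $e^{i\to l}$ for every
neighbor $l$ of $i$, and changes no other error. By (\ref{lamtau}) with root $i$,
it adds this vector to $\lambda_{\tau-1}$.

Now let event $\tau$ be a transmission $(j\to i,p)$. Write $\gamma=\gamma_\tau$ and
\[
\nu=s^{j\to i}_{\tau-1}-r^{ij}_{\tau-1}=(P^{ij}_{\tau-1})^{-1}e^{j\to i}_{\tau-1}.
\]
The vector $\nu$ is $\cG_{\tau-1}$-measurable. By (P3) and the definition of
$\Theta_\tau$,
\[
z^j_\tau=z^j_{\tau-1},\qquad s^{j\to i}_\tau=s^{j\to i}_{\tau-1},\qquad
z^i_\tau=z^i_{\tau-1}+\gamma P^i_\tau\nu,\qquad
r^{ij}_\tau=r^{ij}_{\tau-1}+\gamma\nu .
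\]
It follows that
\begin{equation}\label{upd1}
e^{j\to i}_\tau=(1-\gamma)P^{ij}_\tau\nu .
\end{equation}
By the linear equation in (\ref{Ric2}), the change in $z^i+e^{j\to i}$ is
\[
\delta=\big[\gamma P^i_\tau+(1-\gamma)P^{ij}_\tau-P^{ij}_{\tau-1}\big]\nu
=(\gamma-p)\big(P^i_\tau-P^{ij}_\tau\big)\nu .
\]
In particular, $\E[\delta|\cG_{\tau-1}]=0$. From (\ref{diff}) and (\ref{se}) we get
\begin{equation}\label{upd2}
e^{i\to j}_\tau=e^{i\to j}_{\tau-1}+\delta,\qquad
e^{i\to l}_\tau=e^{i\to l}_{\tau-1}+\gamma P^i_\tau\nu
\quad\mbox{for each neighbor $l\ne j$ of $i$}.
\end{equation}
All the other errors are unchanged. Hence (\ref{lamtau}) with root $i$ gives
$\lambda_\tau=\lambda_{\tau-1}+\delta$.

\medskip
\emph{Step 3: proof of (ii).} Step 2 and (\ref{mds}) give the martingale property
and the stated increment. To identify $\lambda_K$, let $f^i_\tau$ be the sum of the
terms $\cB_\sigma a_\sigma$ and $\cC_\sigma\omega_\sigma$ with $\sigma\le\tau$ and
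$i(\sigma)=i$. We claim that
\begin{equation}\label{inv}
(P^i_\tau)^{-1}z^i_\tau=f^i_\tau+\sum_{l}r^{il}_\tau ,
\end{equation}
where $l$ runs over the neighbors of $i$. Both sides vanish at $\tau=0$. Both change
by $\cC_\tau\omega_\tau$ when $i$ observes, and by
$-\cB_\tau\cB_\tau^\top z^i_{\tau-1}$ when $i$ acts. Both change by
$-\Theta_\tau z^i_{\tau-1}$ when $i$ sends, and by $\gamma\nu$ when $i$ is the
receiver. Other events affect neither side. This proves (\ref{inv}).

At $\tau=K$ all the operators equal $I$. Each agent other than $i$ is the tail of
exactly one edge of $\mathcal E(i)$. Therefore
\[
\lambda_K=\sum_lz^l_K-\sum_{\{l,l'\}}\big(r^{ll'}_K+r^{l'l}_K\big)
=\sum_lf^l_K=\lambda ,
\]
where the middle sum is over the edges.

\medskip
\emph{Step 4: proof of (iii).} The assertion is trivial at $\tau=0$. Assume it at
$\tau-1$ for all directed edges, and fix a directed edge $l\to l'$. We use the fact
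that adjoining a seed independent of $\cG_{\tau-1}$ does not change the conditional
mean of a $\cG_{\tau-1}$-measurable vector. Actions change nothing.

Suppose that event $\tau$ is an observation by $i$. If $i$ is on the side of $l'$,
then $e^{l\to l'}$ is unchanged and $\cS^{l'|l}$ only gains the seed. If $i$ is on
the side of $l$, then $\cS^{l'|l}$ is unchanged. The error is then either unchanged
or increased by $P^i_\tau\cC_\tau\omega_\tau$, which has conditional mean zero by
(\ref{mds}).

Suppose that event $\tau$ is a transmission from $j$ to $i$. The induction
hypothesis gives $\E[\nu|\cS^{i|j}_{\tau-1}]=0$. There are four cases.

\begin{itemize}
\item[a)] $(l\to l')=(j\to i)$. By (\ref{field}), every set in $\cS^{i|j}_\tau$
agrees on $\{\gamma=0\}$ with some $S\in\cS^{i|j}_{\tau-1}$. By (\ref{upd1}), the
integral of $e^{j\to i}_\tau$ over that set is
$(1-p)P^{ij}_\tau\E[\nu\mathbf 1_S]=0$.

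\item[b)] $(l\to l')=(i\to j)$. The field $\cS^{j|i}$ is unchanged. By
(\ref{upd2}), the error increases by $\delta$, and $\E[\delta|\cG_{\tau-1}]=0$.

\item[c)] Both $i$ and $j$ lie on the side of $l'$. The error is unchanged. The
field $\cS^{l'|l}_{\tau-1}$ already contains $\cF^j_{\tau-1}$, so it gains only the
seed $\gamma$.

\item[d)] Both $i$ and $j$ lie on the side of $l$. The field $\cS^{l'|l}$ is
unchanged, and so is the error unless $l=i$. If $l=i$, the error increases by
$\gamma P^i_\tau\nu$. Since the graph is a tree,
$\cS^{l'|i}_{\tau-1}\subset\cS^{i|j}_{\tau-1}$. Therefore
$\E[\gamma\nu|\cS^{l'|i}_{\tau-1}]=p\,\E[\nu|\cS^{l'|i}_{\tau-1}]=0$.
\end{itemize}
In each case the assertion holds at $\tau$. \hfill$\Box$

\subsection*{B. Proof of Theorem \ref{thm:inf}}

\emph{Step 1: convergence.} Since $A$ is stable, the map
$a\mapsto\sum_\tau\cB_\tau a_\tau$ is bounded from $\ell^2$ to $\cH$. Call its norm
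$\beta$.

Fix $h\in\cH$, and keep the events of the first $L$ periods. Set all the
disturbances to zero. After event $\tau$, insert one observation by agent $i$ that
contributes $\pm h$ to $\lambda$, with a fair independent sign. The insertion does
not alter the gains. By (\ref{valQ}), the optimal cost of this instance of Problem
(Q) is $\langle h,P^i_\tau(L)h\rangle$.

Increasing $L$ enlarges the set of controls, so $P^i_\tau(L)$ is nonincreasing in
$L$. Moreover,
\[
|a|^2+\Big|\pm h+\sum_\sigma\cB_\sigma a_\sigma\Big|^2\ge\frac{|h|^2}{1+\beta^2},
\qquad\mbox{so}\qquad P^i_\tau(L)\ge(1+\beta^2)^{-1}I .
\]
At the end of period $L-1$ we have $P^{ij}_\tau(L+1)\le I=P^{ij}_\tau(L)$. The
linear equation in (\ref{Ric2}) carries this inequality back to all earlier events.
By Lemma \ref{lem:order}, the edge operators have the same lower bound as the agent
operators.

Bounded monotone sequences of self-adjoint operators converge strongly. By the
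uniform lower bound, the inverses also converge strongly. Hence the limits solve
(\ref{Ric1})--(\ref{Ric2}).

For an event of period $k$, each operator is the identity on the blocks with index
less than $k$. On the other blocks it is, up to a shift, the operator of the
corresponding event of period $0$ with $L$ replaced by $L-k$. The limiting protocol
is thus the same in every period. Blocks of past periods do not affect later actions
and can be discarded.

\medskip
\emph{Step 2: the upper bound.} Put $v^i=\tr(\Pi^iW^i)$, and suppose first that only
the disturbance $w^i_0$ is present. For each realization, the variables of the
protocol with gains $P(L)$ converge, at each fixed event, to those of the limiting
protocol. By (\ref{valQ}) and Fatou's lemma, the total expected cost of the limiting
protocol is at most $v^i$. By Step 1, the same bound holds for $w^i_k$.

Given the losses, the closed loop is linear in the disturbances. These are centered,
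mutually independent, and independent of the losses. The costs of their responses
therefore add. Only disturbances with $k<N$ affect the first $N$ periods, so
$\bar J\le\sum_iv^i$.

\medskip
\emph{Step 3: the lower bound.} Let $v^i_L$ be the optimal cost for the horizon $L$,
with zero terminal weight, when only $w^i_0$ is present. By (\ref{val}) and time
invariance, every protocol has cost at least $\sum_i\sum_{L=1}^Nv^i_L$ over the first
$N$ periods. It suffices to prove that $\liminf_Lv^i_L\ge v^i$.

Below, $c_1,c_2,c_3$ do not depend on $L$. Comparison with the zero control shows
that the optimal control for $v^i_L$ satisfies
$\sum_{k<L}\E|u_k|^2\le v^i_L\le c_1$. Stability then gives
$\sum_{k<L}\E|X_k|^2\le c_2$. So $\E|X_t|^2\le c_2/L$ for some $t<L$.

Use this control before period $t$, and the zero control from then on. By stability,
its cost over the infinite horizon is at most $v^i_L+c_3/L$. It is admissible for the
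instance of Problem (Q) that keeps the first $L$ periods. By (\ref{valQ}) and Step 1,
the optimal cost of that instance is at least $v^i$. Hence $v^i_L\ge v^i-c_3/L$.
\hfill$\Box$

\end{document}
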